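\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[letterpaper,margin=1.2in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{problem}[theorem]{Problem}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\G}{\widetilde{\mathcal{G}}}

\title[Castles without Condensation]{Castles without Condensation:\\
Counting Arcs for the $dP_3$ Quiver}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Lai and Musiker proved that a toric cluster variable of the $dP_3$ quiver, expanded in any of the four toric models, is the dimer partition function of a subgraph cut out by a six-sided contour, provided that the contour does not cross itself. Their argument rests on a long case-by-case application of Kuo condensation. We give a short proof that uses no condensation. Each vertex of the brane tiling is assigned a subset of a $6$-cycle, and the subgraph consists of the vertices whose subset has two arcs. In this form the partition function is invariant under two local moves, whatever the shape of the contour, and two explicit sequences of moves shrink the contour to a unit triangle.
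\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The cluster algebras of Fomin and Zelevinsky \cite{FZ} meet the dimer model through \textbf{brane tilings} \cite{FHKVW}, which are doubly periodic bipartite graphs dual to certain quivers from string theory. We first recall the basic operation.

\begin{definition}[\textbf{Mutation}]
Take a quiver without loops or $2$-cycles, with a variable $x_r$ at each vertex $r$. The mutation $\mu_r$ replaces $x_r$ by
\[
\Big(\prod_{r\to s}x_s+\prod_{s\to r}x_s\Big)\Big/x_r .
\]
It also adds an arrow $s\to s'$ for each path $s\to r\to s'$, reverses the arrows at $r$, and cancels $2$-cycles. It is \textbf{toric} if exactly two arrows enter $r$ and exactly two leave it.
\end{definition}

The quiver $Q_1$ of the del Pezzo surface $\mathbf{dP_3}$ has six vertices. Up to isomorphism and reversal, toric mutations lead from it to four quivers, called Models 1 to 4. The cluster variables met along the way are indexed by $\Z^3$. To each point of $\Z^3$, Lai and Musiker attached a contour on the brane tiling of each model. They showed that if the contour does not cross itself, then the Laurent expansion of the variable counts the perfect matchings of the enclosed subgraph. This is \cite[Theorem 5.9]{LM17} for Model 1, where the subgraphs are called Aztec castles, and \cite[Theorems 3.6, 3.9 and 3.12]{LM20} for Models 2, 3 and 4.

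Our goal is a short proof of all four statements, collected below as Theorem~\ref{thm:main}. From \cite{LM17,LM20} we assume only the indexing of the variables, without which the theorem cannot be stated. The main idea is to describe a castle without mentioning its boundary. Every vertex receives a label in $\Z^6$, and belongs to the castle exactly when the coordinates in which its label exceeds a fixed vector form two arcs of the $6$-cycle. The four vertices removed and created by a mutation all have the same label. They are therefore all in the castle or all outside it, and there are no boundary cases to examine.

Section~\ref{sec:param} recalls the indexing, and Section~\ref{sec:contours} constructs the subgraphs and states the theorem. Section~\ref{sec:history} discusses earlier work. We prove the theorem for Model 1 in Section~\ref{sec:one} and for the other models in Section~\ref{sec:rest}. Section~\ref{sec:open} poses two questions.

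\section{Parameterization by $\Z^3$ and a Lift to $\Z^6$}\label{sec:param}

The toric cluster variables $z_{i,j,k}$ are indexed as in \cite[Section 2]{LM17}. The cluster $x_1,\dots,x_6$ of $Q_1$ sits at the points
\[
(0,-1,1),\ (0,-1,0),\ (-1,0,0),\ (-1,0,1),\ (0,0,1),\ (0,0,0),
\]
and toric mutations act by reflection:
\begin{itemize}
\item[(R)] if a toric mutation replaces $z_P$ by $(z_Uz_{U'}+z_Vz_{V'})/z_P$, then $U+U'=V+V'$ and the new variable is $z_{U+U'-P}$.
\end{itemize}
Applying $\mu_1$, $\mu_4$, $\mu_3$ in succession gives Models 2, 3, 4. We write $z^{(t)}_{i,j,k}$ for $z_{i,j,k}$ expressed in the cluster of Model $t$, whose variables are again called $x_1,\dots,x_6$. The side lengths of the contour will be
\[
\ell=(\ell_1,\dots,\ell_6)=(j+k,\ -i-j-k,\ i+k,\ j+1-k,\ -i-j-1+k,\ i+1-k).
\]
We call $\ell$ \textbf{alternating} if its entries are nonzero and alternate in sign.

It is convenient to change coordinates. Indices $a,b,c,d$ will lie in $\Z/6$. Let $e_1,\dots,e_6$ be the standard basis of $\Z^6$, put $e_A=\sum_{a\in A}e_a$, and define
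\[
(\partial y)_a=y_{a-1}-y_a+y_{a+1}.
\]
The kernel $\Lambda\cong\Z^2$ of $\partial$ on $\Z^6$ is spanned by the vectors $e_a+e_{a+1}-e_{a+3}-e_{a+4}$. We write $\equiv$ for congruence modulo $\Lambda$. Every $n\in\Z^6$ with coordinate sum $1$ satisfies
\[
n\equiv(-j,\ k,\ -i,\ 0,\ i+j+1-k,\ 0)
\]
for a unique $(i,j,k)$, and we set $z_n=z_{i,j,k}$. This correspondence is affine, so (R) holds in the new coordinates as well. We have
\[
\partial n=\ell,\qquad k=n_2+n_4+n_6,\qquad \ell_1+\ell_3+\ell_5=3k-1,
\]
and in Model 1, $(z_{e_1},\dots,z_{e_6})=(x_2,x_5,x_3,x_1,x_6,x_4)$.

\section{Constructing Subgraphs from Contours}\label{sec:contours}

\subsection{Model 1}
Identify the plane with $\{u\in\R^6:\partial u=0\}$, so that $u_{a+3}=-u_a$ and $u_1+u_3+u_5=0$. The lines $u_a\in\Z$ cut it into equilateral triangles with vertex set $\Lambda$. The tiling $\T_1$ has a white vertex at each lattice point and at the center of each triangle. It has a black vertex at the midpoint of each lattice edge, joined to the two ends of that edge and to the two adjacent centers. Its faces are kites, three to a triangle.

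The kite at $\omega\in\Lambda$ that points in the direction in which $u_a$ grows fastest has the \textbf{label} $\omega+e_a$ and carries the variable $z_{e_a}$. A face carrying $x_r$ is said to be \textbf{numbered} $r$. The dual quiver of $\T_1/\Lambda$ is $Q_1$.

The \textbf{contour} $\C_1$ of $n$ is the closed polygon whose side $a$ runs along the line $u_a=n_a$, from the line $u_{a-1}=n_{a-1}$ to the line $u_{a+1}=n_{a+1}$. Its signed length, measured by the increase in $u_{a+1}$, is $\ell_a$. We orient the plane so that $u_a>n_a$ lies to the left of a positive side $a$. Sides $1,\dots,6$ are those called $a,\dots,f$ in \cite{LM20}.

\subsection{Models 2, 3, and 4}\label{sub:models}
\textbf{Urban renewal} at a quadrilateral face draws a smaller quadrilateral inside it, joins each old corner to a new corner of the opposite color, and erases the four old edges. \textbf{Contracting} a $2$-valent vertex identifies it with its two neighbors. The tilings $\T_2,\T_3,\T_4$ arise by renewing all faces numbered $1$, then $4$, then $3$, and contracting the $2$-valent vertices after each round. The faces of $\T_t$ carry the variables of Model $t$.

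The third round creates no $2$-valent vertices. The first two rounds take place in the triangles whose kites are numbered $1,4,5$, and each creates one $2$-valent white vertex inside every such triangle. One of its neighbors is also inside the triangle, and we place the merged vertex at the other.

The second round also makes every black vertex $\beta$ on the lines $u_2\in\Z$ into a $2$-valent one. Let $vv'$ be the lattice edge with midpoint $\beta$. Just before $\beta$ is contracted, its two faces are hexagons numbered $2$ and $3$, and $vv'$ cuts each into two quadrilaterals. Their union is an octagon, bounded by two paths of four edges from $v$ to $v'$, one on each side of $vv'$. The middle vertices of these paths are the two neighbors of $\beta$.

The contour $\C_t$ is $\C_1$, left in place even where the edges under it are erased, with one change. When $\beta$ is contracted, a side $a\in\{2,5\}$ that ran along $vv'$ is rerouted along the path that lies in the half-plane $u_a\le n_a$. This gives the zig-zag sides of Models 3 and 4, which may back-track along another side.

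\begin{definition}\label{def:graph}
A point off $\C_t$ is \textbf{inside} if $\C_t$ winds around it. To form $\G_t$, take the part of $\T_t$ that lies inside or on $\C_t$. Delete the black vertices on positive sides, the white vertices on negative sides, and any white vertex at which two consecutive sides have length zero.

An edge between faces carrying $X$ and $X'$ has weight $1/(XX')$. The sum, over all perfect matchings, of the product of the edge weights is denoted $w(\G_t)$.

The contour cuts the faces into pieces. The \textbf{covering monomial} $m(\G_t)$ has a factor $X^{s-1}$ for each inside piece that has $2s$ corners and belongs to a face carrying $X$. It does not change if a piece is cut further along a chord from a black to a white corner.
\end{definition}

\begin{theorem}[Lai--Musiker]\label{thm:main}
Let $t\in\{1,2,3,4\}$ and $(i,j,k)\in\Z^3$. If $\ell$ is not alternating, and in particular if $\C_t$ has no self-intersections, then
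\[
z^{(t)}_{i,j,k}=m(\G_t)\,w(\G_t).
\]
\end{theorem}

For example, $(-1,1,0)$ has $\ell=(1,0,-1,2,-1,0)$. The matchings of $\G_1$ consist of two forced edges and a matching of one kite numbered $1$, and the formula gives $(x_3x_5+x_4x_6)/x_1$.

\begin{remark}
The formula in \cite{LM20} is written with the core subgraph, obtained by stripping forced edges from $\G_t$. The weights of those edges must be kept, as the example shows, and so we work with $\G_t$ itself. The zig-zag sides are specified in \cite{LM20} by pictures. Our wording follows the accompanying text and proof; for instance, it produces the back-tracking noted there for $\ell=(0,0,0,1,-1,1)$.
\end{remark}

\section{Earlier Work and its Relation to this Proof}\label{sec:history}

The subgraphs $\G_t$ include several families studied in connection with Propp's list of matching problems \cite{Pr99}. Among them are the Aztec dragons \cite{Ci,CY}, the regions used to prove Blum's conjecture on hexagonal dungeons \cite{CL}, and those used to count matchings of trimmed Aztec rectangles \cite{Lai}; see \cite[Sections 4, 6 and 7]{LM20}. One- and two-parameter cases of Theorem~\ref{thm:main} for Model 1 are due to Zhang \cite{Zh} and to Leoni, Musiker, Neel and Turner \cite{LMNT}.

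The only earlier proof of the whole theorem that we know has two parts. In \cite[Sections 6 and 7]{LM17}, the exchange relations are matched with forms of Kuo condensation \cite{Kuo}, according to the type of mutation and the shape of the contour. Then \cite[Section 5]{LM20} passes to the other models by urban renewal. Our Section~\ref{sec:one} replaces the first and much longer part. Section~\ref{sec:rest} is the second part, whose idea is Lai and Musiker's, written out so that the proof is complete.

Several ingredients of Section~\ref{sec:one} are borrowed.
\begin{itemize}
\item Fixing the target variable and varying the initial data by local moves is Speyer's strategy for the octahedron recurrence \cite[Section 4]{Sp}. It goes back to generalized domino shuffling \cite{Ci,Pr03}.
\item Our flip is the spider move of \cite{GK}. Describing moves through triangulated polygons is familiar from plabic tilings \cite{OPS}.
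\item Our labels are a periodic form of Fock's discrete Abel map \cite{Fo}. Berggren, Borodin and George \cite{BBG} recently used that map to define subgraphs bounded by zig-zag paths for arbitrary Newton polygons, and found their inverse Kasteleyn matrices. Theirs is the closest description of such regions that we know.
\item Counting arcs is the classical way to compute the cohomology of a line bundle on a toric surface \cite[Section 3.5]{Fu}. Its relation to winding numbers appears in \cite{KT}.
\end{itemize}
Our contribution is the observation that a single arc count gives both the castle and its covering monomial, and behaves well under the moves.

\section{Proof of Theorem \ref{thm:main} for Model 1}\label{sec:one}

\subsection{Labels and arcs}
Fix $n$, with $\ell=\partial n$ not alternating. For $y\in\R^6$ put
\[
S(y)=\{a: y_a>n_a\},\qquad h(y)=\#\{a\in S(y): a+1\notin S(y)\}-1 .
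\]
Unless $S(y)$ is empty or all of $\Z/6$, it consists of $h(y)+1$ \textbf{arcs}, that is, maximal runs of consecutive indices. Each term of the count depends on two adjacent coordinates only. Hence
\begin{equation}\label{eq:mod}
h(y)+h(y+e_A+e_B)=h(y+e_A)+h(y+e_B)
\end{equation}
whenever no index of $A$ is equal or adjacent to an index of $B$. Also, for fixed $y$, we have $h(y+u)=0$ at all distant points $u$ of the plane, because two consecutive entries of $u$ are then very large and the opposite two are very negative.

Call $a$ a \textbf{peak} of a set $S$ if $a\in S$ and $a\pm1\notin S$, and a \textbf{gap} if $a\notin S$ and $a\pm1\in S$. For $y\in\Z^6$ the definitions give
\begin{equation}\label{eq:peak}
\begin{aligned}
a\text{ is a peak of }S(y)\ &\Longrightarrow\ \ell_a\ge(\partial y)_a+1,\\
a\text{ is a gap of }S(y)\ &\Longrightarrow\ \ell_a\le(\partial y)_a-2 .
\end{aligned}
\end{equation}

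\begin{definition}
A \textbf{labeled tiling} is a $\Lambda$-periodic bipartite tiling of the plane whose faces and vertices have labels in $\Z^6$, compatibly with translation by $\Lambda$, subject to three rules.
\begin{itemize}
\item Face labels have coordinate sum $1$.
\item The faces around a white vertex are labeled $\omega+e_a$, $a\in A$, in cyclic order, for some $\omega\in\Z^6$ and $A\subseteq\Z/6$ with $|A|\ge3$. This vertex is denoted $(\omega,A)$, and its label is $\omega+e_A$.
\item Its edge between the faces $\omega+e_a$ and $\omega+e_{b}$ leads to a black vertex labeled $\omega+e_a+e_{b}$.
\end{itemize}
\end{definition}

We apply $S$, $h$ and $z$ to vertices and faces through their labels. A vertex label has sum between $2$ and $6$, so $S(v)$ is neither empty nor everything, and $h(v)\ge0$. Let $G(\T)$ be the finite subgraph induced on the vertices with $h=1$, and define
\[
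Z(\T)=w(G(\T))\prod_{F}z_F^{\,\epsilon(F)},\qquad
\epsilon(F)=\sum_{\text{black }\beta\in F}h(\beta)\ -\ h(F),
\]
where $F$ runs over the faces and carries the variable $z_F$.

A set of vertices is \textbf{wild} if every index of one parity is a peak of some $S(v)$ and every index of the other parity is a gap of some $S(v)$, with $v$ ranging over the set. Otherwise it is \textbf{tame}. In a tame set:
\begin{itemize}
\item[(T1)] no $S(v)$ has three arcs, so $h(v)\in\{0,1\}$;
\item[(T2)] there are no $v,v'$ with $S(v)=\{1,3\}$ and $S(v')=\{1,2,3,5\}$, even after rotating the indices.
\end{itemize}

The tiling $\T_1$ is a labeled tiling. A white vertex at the point $u$ has label $\lfloor u\rfloor+(1,\dots,1)$, and a black one has label $\lceil u\rceil$, with rounding done entrywise. Put $\delta=e_4-e_1\equiv e_6-e_3\equiv e_2-e_5$. Modulo $\Lambda$, the white vertices of $\T_1$ are
\begin{equation}\label{eq:T1}
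(0,123456),\qquad(-\delta,246),\qquad(\delta,135).
\end{equation}
Each vertex label $y$ is congruent to some $e_B$ with $B$ a run of $2$, $3$ or $6$ indices, so $\partial y\in\{0,1\}^6$. By \eqref{eq:peak}, peaks occur only at positive sides and gaps only at negative sides. Since $\ell$ is not alternating, the vertices of $\T_1$ form a tame set.

\subsection{The castle as a set of labels}

\begin{lemma}\label{lem:castle}
We have $G(\T_1)=\G_1$. The exponent $\epsilon(F)$ is $1$ for kites inside $\C_1$ and $0$ for the others. Hence $Z(\T_1)=m(\G_1)\,w(\G_1)$.
\end{lemma}

\begin{proof}
For a point $u$ put $g=n-u$, so that $\partial g=\ell$ and $\sum g_a=1$. The point lies on side $a$ exactly when $g_a=0$ and $g_{a-1}g_{a+1}\ge0$, and then $\ell_a=g_{a-1}+g_{a+1}$. A white vertex at $u$ has $S=\{a:g_a\le0\}$. A black vertex at $u$ has $S=\{a:g_a<0\}$, as does the point $u$ itself.

Adding $a$ to $S$ changes $h$ by $+1$, $0$ or $-1$ according as $S$ contains none, one or both of $a\pm1$. So when $u$ crosses into the half-plane $u_a>n_a$, the value $h(u)$ rises by one on a positive side $a$, falls by one on a negative side $a$, and is unchanged elsewhere on the line. It vanishes far away. Thus $h(u)$ is the winding number of $\C_1$ at generic points. The same holds at vertices off the contour, since there each $a$ with $g_a=0$ has exactly one neighbor in $S$ and does not affect $h$. By (T1) at the centers of the triangles, all winding numbers are $0$ or $1$.

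Now let $v$ be a vertex on the contour. We show that $h(v)=0$ if Definition~\ref{def:graph} deletes $v$, and $h(v)\geq1$ otherwise. By (T1), the latter means $h(v)=1$.

(a) \emph{$v$ is white on a negative side $a$, or black on a positive side $a$.} Then $S$, respectively its complement, contains $a-1,a,a+1$. So $S$ is one arc unless $a+3$ is a peak, respectively a gap. In that event $g$ alternates weakly in sign and $g_{a\pm2}\ne0$. Together with $\ell_a\neq0$, this makes $\ell=\partial g$ alternating, which is excluded.

(b) \emph{$v$ is black on a negative side $a$.} Then $a$ is a gap of $S$. As $\sum g_b=1$, some other index is missing from $S$ too, so $h(v)\ge1$.

(c) \emph{$v$ is white, on side $a$ but on no negative side.} Let $R$ be the maximal run of zeros of $g$ through $a$. The entries flanking $R$ are positive, or else $v$ would lie on a negative side. So $R$ is an arc of $S$, and $h(v)=0$ exactly when $g\ge0$. Since $g$ is integral with sum $1$, this happens exactly when $|R|\ge4$, that is, when two consecutive sides have length zero at $v$.

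So the two graphs have the same vertices. They have the same edges, because an edge joining two such vertices lies inside or on the contour: so does the triangle around a surviving center, and the lattice edge through a surviving midpoint.

Finally, the kite $F$ labeled $\omega+e_a$ has black corners $\omega+e_a+e_{a\pm1}$, and the center of its triangle has label $\omega+e_{a-1}+e_a+e_{a+1}$. By \eqref{eq:mod}, $\epsilon(F)$ is the value of $h$ at that center.
\end{proof}

\subsection{Two moves}
View the index set $A$ of a white vertex as a polygon inscribed in the hexagon $\Z/6$. The following moves are performed at all $\Lambda$-translates at once.

\smallskip
\noindent\textbf{Split.} Let a diagonal $\{a,c\}$ cut $A$ into polygons $A_1$ and $A_2$. Replace $(\omega,A)$ by $(\omega,A_1)$ and $(\omega,A_2)$, joined through a new $2$-valent black vertex labeled $\omega+e_a+e_c$. The inverse move is a \textbf{merge}.

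\smallskip
\noindent\textbf{Flip.} Let $a,b,c,d$ be in cyclic order. Suppose that the white corners of a quadrilateral face have the same label $p$ and index sets $abc$ and $acd$. Their black neighbors are $p-e_a,\dots,p-e_d$, and the face is labeled $p-e_a-e_c$. Replace them by two white vertices with label $p$ and index sets $abd$ and $bcd$, attached to the same black vertices. The new face is labeled $p-e_b-e_d$.

\smallskip
A split does not alter the dual quiver once $2$-cycles are cancelled, and a flip is the toric mutation at the flipped face \cite{GK}. By (R) and induction, the variables on the faces of any tiling reached from $\T_1$ form a toric cluster. Writing $z_{rs}$ for the variable with label $p-e_r-e_s$, each flip has the exchange relation
\begin{equation}\label{eq:exch}
z_{ac}z_{bd}=z_{ab}z_{cd}+z_{ad}z_{bc}.
\end{equation}
We call a move \textbf{tame} if the vertices before and after it together form a tame set.

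\begin{lemma}\label{lem:moves}
A tame move does not change $Z$.
\end{lemma}

\begin{proof}
Only finitely many translates of the move involve a label with $h\neq0$, so we may consider one translate at a time.

\emph{Flip.} The four surrounding faces keep their black corners, and hence their exponents. By \eqref{eq:mod}, the old and the new face both have exponent $h(p)$. If $h(p)=0$, none of the four white vertices is in the subgraph and nothing changes.

Suppose that $h(p)=1$. The two old white vertices are matched to some pair of the black vertices $p-e_a,\dots,p-e_d$. The edge from $rst$ to $p-e_r$ has weight $1/(z_{rs}z_{rt})$. Put $\Pi=z_{ab}z_{bc}z_{cd}z_{ad}$. Including the factor $z_{ac}$ of the old face, the pairs $\{a,b\}$, $\{b,d\}$ and $\{a,c\}$ contribute
\[
\frac{z_{cd}}{\Pi},\qquad \frac{z_{ac}}{\Pi},\qquad
\frac{z_{ab}z_{cd}+z_{ad}z_{bc}}{z_{ac}\,\Pi}=\frac{z_{bd}}{\Pi},
\]
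the last by \eqref{eq:exch}. The other three pairs behave like $\{a,b\}$. So each pair contributes the variable of the complementary pair divided by $\Pi$. By symmetry the same is true after the flip.

\emph{Split.} Let $v$ split into $v_1$ and $v_2$, joined through $\beta$. By \eqref{eq:mod},
\[
h(v)+h(\beta)=h(v_1)+h(v_2).
\]
The exponents of the two faces $F,F'$ at $\beta$ increase by $h(\beta)$, and no others change.

Suppose that $h(\beta)=1$. Either $v,v_1,v_2$ are all in their subgraphs, or $v$ is not and exactly one $v_i$ is. In the first case contracting $\beta$ is a bijection on matchings. In the second the edge $\beta v_i$ is forced. In both, the one extra edge has weight $1/(z_Fz_{F'})$, which cancels the change of exponents.

Suppose that $h(\beta)=0$. If $h(v)=0$, nothing changes. Otherwise we may assume $h(v)=h(v_1)=1$ and $h(v_2)=0$. Then $v_1$ simply takes the place of $v$, provided that no neighbor $\beta'$ of $v_2$ has $h(\beta')=1$. If one did, then $S(\beta')\subseteq S(v_2)\subseteq S(v)$ would put both arcs of $S(\beta')$ within one of the two arcs of $S(v)$. On a $6$-cycle this forces $S(\beta')=\{1,3\}$ and $S(v)=\{1,2,3,5\}$ up to rotation, contrary to (T2).
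\end{proof}

\subsection{Shrinking the contour}
Let $E$ be a set of pairwise nonadjacent indices. To \textbf{cut the ears} at $E$ is to split the vertex $(0,123456)$ of $\T_1$ along the diagonals $\{c-1,c+1\}$, $c\in E$, one after another. Every vertex label $y$ that occurs in this process satisfies
\begin{equation}\label{eq:ears}
0\le(\partial y)_a\le2\quad(a\in E),\qquad -1\le(\partial y)_a\le1\quad(a\notin E).
\end{equation}
Indeed, $y\equiv e_B$, where $B$ is a run of $2$ or $3$ indices, a pair $\{c-1,c+1\}$ with $c\in E$, or the complement of a subset of $E$. Every gap of such a $B$ lies in $E$, and no peak does. Now $(\partial e_B)_a$ is $2$ at a gap, $-1$ at a peak, and $0$ or $1$ otherwise.

In the tilings below, distinct faces have distinct labels, since their variables form a cluster. So do distinct black vertices: only ear cutting creates them, and $\partial(e_{c-1}+e_{c+1})$ is recognized by its entry $2$ in position $c$. Such a tiling is determined by its white vertices, which we list modulo $\Lambda$. For $q\in\Z^6$ with sum $0$, let $\T+q$ be $\T$ with $q$ added to every label.

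\begin{proposition}\label{prop:walk}
A sequence of tame moves leads from $\T_1$ to a tiling $\T_1+q$ in which $n$ labels a face.
\end{proposition}

\begin{proof}
The pair $(\T_1+q,\,n)$ has the same sets $S$ as the pair $(\T_1,\,n-q)$, so we may simplify $n$ one step at a time. The statement is invariant under rotating the indices. A rotation by one turns $k$ into $1-k$, so we assume $k\ge1$.

\smallskip
\emph{Step 1: $k\ge2$.} Cut the ears of \eqref{eq:T1} at $1,3,5$. The white vertices are now $(0,246)$, $(\delta,135)$ and
\[
(0,612),\quad(0,234),\quad(0,456),\quad(-\delta,246).
\]
Suitable translates of these last four share the label $p=e_6+e_1+e_2$. They are the center of a lattice triangle and the three ears at its corners. Their index sets triangulate the hexagon, each triangle is joined to the black vertices $p-e_a$ at its corners $a$, and the diagonals correspond to the three kites. Flips of this triangulation are therefore flips of the tiling. Flipping $24\to36$, $46\to35$, $26\to13$ and $36\to15$ replaces the four vertices by
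\[
(\delta,123),\quad(\delta,345),\quad(\delta,561),\quad(2\delta,135).
\]
The result is $\T_1+\delta$ with the ears at $2,4,6$ cut. Three merges bring us to $\T_1+\delta$.

Flips create no new vertex labels, and $\partial\delta=(1,-1,1,-1,1,-1)$. So by \eqref{eq:ears}, applied at both ends, every label $y$ that occurs has $(\partial y)_a\in[0,2]$ for odd $a$ and $(\partial y)_a\in[-1,1]$ for even $a$. By \eqref{eq:peak}, peaks at all odd indices and gaps at all even ones would make $\ell$ alternating. Gaps at all odd indices would give $3k-1=\ell_1+\ell_3+\ell_5\le0$. Hence the moves are tame.

Passing from $n$ to $n-\delta$ lowers $k$ by one. The new lengths $\ell-\partial\delta$ are not alternating. If they were, their odd entries, whose sum is positive, would be the positive ones, and $\ell$ would alternate too. Repeating this step, we reach $k=1$.

\smallskip
\emph{Step 2: $k=1$.} Put $s_c=n_c+n_{c+3}$ for $c=1,3,5$. These three integers sum to $1$. If none is negative, then $n$ is congruent to $e_2$, $e_4$ or $e_6$, and we are done. Otherwise, after an even rotation, $s_1<0$. Then $\ell_1=1-s_1$ and $\ell_4=-s_1$ are both positive.

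Cut the ears of \eqref{eq:T1} at $1,4$, leaving $(0,2356)$. Flip the kites labeled $e_1$ and $e_4$. This replaces $(0,612)$, $(-\delta,246)$, $(0,345)$, $(\delta,135)$ by
\[
(e_3-e_1,124),\quad(e_5-e_1,146),\quad(e_3-e_1,145),\quad(e_5-e_1,134).
\]
The black vertices $e_3+e_4\equiv e_6+e_1$ and $e_4+e_5\equiv e_1+e_2$ lose an edge in each flip and become $2$-valent. Merging across them gives the tiling $\T^*$ with white vertices
\[
\big(e_c-e_1,\ \Z/6\setminus\{c,c+3\}\big),\qquad c=1,3,5 .
\]
The list for $\T^*+e_1$ is invariant under even rotations. So for $c=3,5$, the rotated procedure, with ears at $c$ and $c+3$, leads from $\T_1+e_c-e_1$ to the same tiling $\T^*$. Thus $\T_1$ is connected to both of these tilings.

Every vertex label involved, including those of $\T^*$, occurs in one of the three ear cuttings. For $c=3,5$ the vector $\partial(e_c-e_1)$ has entry $1$ in positions $1$ and $4$. So \eqref{eq:ears} gives $(\partial y)_1\le2$ and $(\partial y)_4\le2$ throughout. By \eqref{eq:peak}, neither $1$ nor $4$ is ever a gap. They have different parities, so the moves are tame.

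Choose $c$ with $s_c>0$. Passing to $n-e_c+e_1$ keeps $k=1$ and lowers $|s_1|+|s_3|+|s_5|$, so the process terminates.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main} for $t=1$]
Lemma~\ref{lem:castle}, Lemma~\ref{lem:moves} and Proposition~\ref{prop:walk} give
\[
m(\G_1)\,w(\G_1)=Z(\T_1)=Z(\T_1+q),
\]
where $n$ labels a kite of $\T_1+q$. Lemma~\ref{lem:castle} holds whatever variables the faces carry, so we apply it to $n-q\equiv e_a$. The contour is the lattice triangle containing that kite, and its negative side is the one opposite the kite. The subgraph is the single edge separating the other two kites, and its weight cancels their variables. Hence $Z(\T_1+q)=z_n$.
\end{proof}

\section{Proof of Theorem \ref{thm:main} for Models 2, 3, and 4}\label{sec:rest}

We check that none of the operations of Section~\ref{sub:models} changes the product $m\cdot w$.

\smallskip
\emph{Urban renewal.} The contour does not cut the face being renewed. If the face is outside, nothing changes, because an edge on the contour always loses an endpoint. Suppose that it is inside. Let it carry $X$, let its neighbors carry $X_1,\dots,X_4$ in cyclic order, and put $\Pi=X_1X_2X_3X_4$. The new face carries $X'=(X_1X_3+X_2X_4)/X$, and in the covering monomial $X$ is replaced by $X'\Pi$. Fix the set of old corners that the local edges are to cover. Up to rotation, the contributions, including these factors, are as follows.
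\[
\renewcommand{\arraystretch}{1.6}
\begin{array}{l|c|c}
\text{corners covered}&\text{before}&\text{after}\\ \hline
\text{none}&X&X'\Pi\cdot\frac{X_1X_3+X_2X_4}{X'^2\,\Pi}\\
\text{the two next to }X_1&X\cdot\frac1{XX_1}&X'\Pi\cdot\frac1{X_1^2X_2X_4\,X'X_3}\\
\text{all four}&X\cdot\frac{X_1X_3+X_2X_4}{X^2\,\Pi}&X'\Pi\cdot\frac1{\Pi^2}
\end{array}
\]
The two columns agree.

\smallskip
\emph{Contraction off the contour.} If the $2$-valent vertex is outside, nothing changes. If it is inside, contraction is a bijection on matchings. This remains true if one neighbor lies on the contour and has been deleted, since the vertex is then matched to the other neighbor and the merged vertex is deleted. Each matching loses one edge. Its weight is compensated by the two adjacent pieces, each of which loses two corners.

\smallskip
\emph{Contraction on the contour.} Let the $2$-valent black vertex $\beta$ lie on side $a\in\{2,5\}$, and let $g$ be as in the proof of Lemma~\ref{lem:castle}. The vertex $\beta$ is not on side $a+3$ as well. Otherwise $\ell_a+\ell_{a+3}=\sum g_b=1$, so one of the two sides would be positive and the other negative, and cases (a) and (b) of that proof would contradict each other. Let $T^+$ and $T^-$ be the lattice triangles at $\beta$ with $u_a\geq n_a$ and $u_a\leq n_a$, and let $v^\pm$ be the neighbor of $\beta$ in $T^\pm$. Then $T^+$ alone is inside if $\ell_a>0$, and $T^-$ alone is inside if $\ell_a<0$. The new route passes through $v^-$.

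If $\ell_a<0$, the edge $\beta v^-$ is forced. Its weight cancels the two half-faces in $T^-$. After contraction and rerouting, the merged white vertex is deleted and the faces numbered $2$ and $3$ at it are outside. The product is unchanged.

If $\ell_a>0$, then $\beta$ is deleted. The merged vertex takes the place of $v^+$, and two whole quadrilaterals take the place of the two half-faces in $T^+$. The two black vertices on the new route are now deleted, so we must see that they were absent before. They lie in the outside triangle $T^-$, and could have been present only on a negative side $b$ that is not parallel to side $a$. At such a vertex $g_{b\pm1}<0$. But one of $b\pm1$ belongs to $\{a-1,a,a+1\}$, and these three entries of $g$ are nonnegative on $T^-$.

\smallskip
This proves the formula in all four models whenever $\ell$ is not alternating. It remains to see that an alternating contour crosses itself. After a rotation we may suppose that the odd sides are positive, so that $k\ge2$. The points with $S(u)=\{1,3,5\}$ include all those with
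\[
u_a>\max(n_a,-n_{a+3})\qquad(a=1,3,5).
\]
The sum of the three maxima is one of $1-k$, $-k$, $-\ell_1$, $\ell_2$, $-\ell_3$, $\ell_4$, $-\ell_5$, $\ell_6$, and so is negative. Since the only relation among $u_1,u_3,u_5$ is that they sum to $0$, such points exist. The computation of the winding number in Lemma~\ref{lem:castle} is valid for every $\ell$, so $\C_1$ winds twice around some lattice triangle. Rerouting alters winding numbers only within the octagons, which do not cover any triangle. Hence every $\C_t$ winds twice around some point, and must cross itself. \qed

\section{Open Questions}\label{sec:open}

\begin{problem}
When $\ell$ is alternating, $h$ takes the value $2$ on the region that the contour encloses twice, and \eqref{eq:mod} still holds. Is there a model that covers each vertex $v$ exactly $h(v)$ times and is invariant under splits and flips? This would give an approach to the double-dimer conjecture of \cite[Section 8]{LM20}.
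\end{problem}

\begin{problem}
The definition of $Z$ makes sense for a cycle of any length. For which of the graphs in \cite{BBG} does it give a cluster variable? The missing ingredient is a substitute for the tame sequences of Proposition~\ref{prop:walk}.
\end{problem}

\end{document}
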